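# Signed counts of rational functions: other fields and other poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hilany and Rau found a signed count of real rational functions $\psi(z)/z$ with prescribed real branch points which does not change when these points move. We lift their theorem to quadratic forms over any field of characteristic zero or larger than the degree, allowing conjugate branch points. We then determine how far the invariance extends to other poles. In degree at least $13$, polynomials and the functions $\psi(z)/z$ are the only classes which admit, for all ramification profiles, signs compatible with collisions of branch points. If every branch point carries a single critical point, however, such signs exist for a finite pole of any odd order. When both poles have odd order and the finite critical points have even index, we compute the new invariants and show that they grow factorially.

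## 1 Introduction

A rational function of degree $d$ is *normalized of pole type* $\mu=(\mu^1\ge\mu^2\ge\cdots)$ if it has the form
$$\varphi=\psi/Q,$$
where $\psi$ and $Q$ are monic and coprime, $\deg\psi=d>\deg Q$, and the roots of $Q$ have multiplicities $\mu^i$ and sum zero. If $Q=1$, we ask instead that the roots of $\psi$ have sum zero. The pole at $\infty$ has order $n=d-|\mu|$. Pole type $\emptyset$ gives polynomials, and pole type $(1)$ gives the *simple rational functions* $\psi/z$. We write $R(x)$ for the ramification index at $x$ and call $m(x)=R(x)-1$ the *multiplicity* of $x$.

Fix partitions $\mathbf\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of $d$, different from $(1,\dots,1)$ and compatible with the Riemann–Hurwitz formula. For distinct points $\mathcal P=(b_1,\dots,b_k)$, let $\mathcal S(\mathcal P,\mathbf\Lambda)$ be the set of normalized functions of pole type $\mu$, over an algebraically closed field, with profile $\Lambda_j$ over $b_j$.

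For real $b_j$, the number of real elements of this set depends on the order of the $b_j$. Signs which remove the dependence were found by Itenberg and Zvonkine [IZ] for $\mu=\emptyset$, and by El Hilany and Rau [ER, Theorem 1.1] for $\mu=(1)$.

Our first result strengthens the latter theorem. Let $\mu=(1)$, and let $K$ be a field of characteristic $0$ or greater than $d$, with separable closure $K^s$. Suppose that $b_j\in K^s$ and that the Galois group permutes the pairs $(b_j,\Lambda_j)$. The resulting action on $\{1,\dots,k\}$ is the *type* of $\mathcal P$. Definition 1.5 attaches to each $\varphi$ a non-zero element $u(\varphi)$ of its field of definition $K(\varphi)$. Consider the quadratic form
$$S_K(\mathcal P,\mathbf\Lambda)=\sum_\varphi \operatorname{Tr}_{K(\varphi)/K}\langle u(\varphi)\rangle ,$$
with one summand for each Galois orbit in $\mathcal S(\mathcal P,\mathbf\Lambda)$.

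**Theorem 1.1 (Invariance theorem).** *The isometry class of $S_K(\mathcal P,\mathbf\Lambda)$ depends only on $\mathbf\Lambda$ and on the type of $\mathcal P$.*

The rank of this form is the total number of solutions. Over $\mathbf R$, its signature gives the following statement. The case without conjugate pairs is [ER, Theorem 1.1].

**Corollary 1.2.** *Let $\mathcal P$ consist of real points and of conjugate pairs with equal profiles. Count real normalized simple rational functions with the signs of [ER], computed from the real branch points. The result depends only on $\mathbf\Lambda$ and on the number of conjugate pairs of each profile.*

One would like to have such a theorem for all pole types, and [IZ, Section 1.1] reports unsuccessful attempts at a general invariant count. Some condition on the signs is necessary for this question to have content. Indeed, all the real counts have the same parity, so signs chosen ad hoc can always equalize them.

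We use the property established in [IZ] and [ER]. For real branch points, a sign rule is *local* if, whenever two branch points pass each other, the signed number of functions with any given degenerate limit is conserved. It is *weakly local* if this holds when only the component of the limit containing $\infty$ is remembered. See Definition 4.1. No formula for the signs is assumed.

**Theorem 1.3 (Classification).**

(a) *Let $d\ge13$, and let $\infty$ be a pole of maximal order. A local sign rule exists for every $\mathbf\Lambda$ if and only if $\mu=\emptyset$ or $\mu=(1)$.*

(b) *If $|\mu|\ge2$ and $d\ge3\mu^1+6$, then some $\mathbf\Lambda$ does not even admit a weakly local sign rule.*

We do not classify the finitely many cases with $d\le12$. To reach further poles with local signs, one has to restrict the profiles. The next theorem does so.

**Theorem 1.4 (Poles of odd order).** *Let $\mu=(e)$ with $e$ odd, and let $\Lambda_j=(m_j+1,1,\dots,1)$ with $\sum m_j=d$.*

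(a) *The sign rule*
$$\varepsilon(\varphi)=\prod_x \operatorname{sgn}\bigl(x\,\varphi^{(R(x))}(x)\bigr),$$
*where $x$ runs through the zeros of $\varphi'$, is local. Hence the signed count $S$ of real functions is independent of the real branch points.*

(b) *If $n$ and all $m_j$ are odd, then*
$$\frac23\cdot\frac{k!}{2^k}\le |S|\le d\,k\cdot k!.$$

An exact formula is given in Proposition 5.3. If the non-simple critical points in (b) stay fixed and $d\to\infty$, then $\ln|S|\sim d\ln d$, uniformly in $e$. This is the growth rate of [ER, Theorem 1.3].

It remains to specify the weight in Theorem 1.1.

**Definition 1.5.** For $\varphi=\psi/z$ put
$$u(\varphi)=\prod_{j=1}^k\ \prod_{\substack{x,y\in\varphi^{-1}(b_j)\cup\{0\}\\ R(x)>R(y)}}(x-y).$$

If $\varphi$ is real, the factors involving non-real points occur in conjugate pairs. The negative factors among the others are the disorders of [ER]. Thus $\operatorname{sgn}u(\varphi)$ is the sign used there, and Corollary 1.2 follows from Theorem 1.1.

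Sections 2 and 3 prove Theorem 1.1, without using the real case. The main step resolves a determinantal singularity which appears when two branch points meet. Section 4 introduces contractions and proves Theorem 1.4(a). Section 5 computes the resulting numbers, and Section 6 proves Theorem 1.3.

The formulation of Theorem 1.1 is modelled on the quadratic refinements of Welschinger invariants [Lev, KLSW, BRW]. Our use of coherent duality follows [BW]. The finiteness argument in Section 2 is the classical one for Lyashko–Looijenga maps [LZ, Chapter 5], and differentiating the equations of a covering is a device from [ASD]. Position-independent lower bounds for real double Hurwitz numbers were obtained by tropical methods in [Rau]. A different signed theory, for conjugate branch points, is developed in [Gui].

## 2 Equations for simple rational functions

In this section and the next, $\mu=(1)$ and the integers $1,\dots,d$ are invertible. If $\Lambda_j$ has $\ell_j$ parts, then $\sum(d-\ell_j)=d$. The symbol $\doteq$ means equality up to a non-zero constant from the prime field.

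Let $X$ be the affine space of tuples of monic polynomials $(\psi,P_{j,a})$, where $\deg\psi=d$ and $\deg P_{j,a}$ is the number of parts of $\Lambda_j$ equal to $a$. Its dimension is $kd$. Put
$$P_j=\prod_aP_{j,a}^{\,a},\qquad D_j=\prod_aP_{j,a}^{\,a-1},\qquad C_j=\prod_{a\ge2}P_{j,a},$$
$$c_j=C_j(0),\qquad r_j=\prod_{a<a'}\operatorname{Res}(P_{j,a},P_{j,a'}).$$
Let $\theta P=zP'-P$, so that $\theta z^i=(i-1)z^i$ and $(P/z)'=\theta P/z^2$. Note that $D_j$ divides $\theta P_j$. Define $Y\subset X\times\mathbf A^k$ by
$$N_j:=P_j-\psi+b_jz=0\quad(1\le j\le k),\qquad \theta\psi=(d-1)\prod_jD_j.\tag{1}$$

**Lemma 2.1.** *The projection $Y\to\mathbf A^k$ is finite.*

*Proof.* The equations are homogeneous for the positive weights induced by rescaling $z$, with $b_j$ of weight $d-1$. By the graded Nakayama lemma, it suffices to show that the fibre over $0$ has a single geometric point.

On this fibre $P_j=\psi$ for all $j$, so each root of $\theta\psi$ is a multiple root of $\psi$. In particular, $0$ is not a simple root of $\psi$. Therefore $\theta\psi$ and $\psi$ have the same order at $0$. At a non-zero root of $\psi$, the order of $\theta\psi$ is smaller by one. Since both polynomials have degree $d$, there is no such root. So all the $P_{j,a}$ are powers of $z$. ∎

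**Lemma 2.2.**

(a) *If $N_i=N_j=0$ and $b_i\ne b_j$, then $D_i$ and $D_j$ are coprime.*

(b) *At a point of $Y$ where $b_j$ differs from all other $b_i$, we have $D_j(0)\ne0$.*

*Proof.* A root of $D_j$ is a root of $P_j'$, and $P_i'-P_j'=b_j-b_i$. This gives (a).

Suppose $D_j(0)=0$. Then $P_j$ has some order $r\ge2$ at $0$, and so does $\theta\psi=\theta P_j$. By (a), the order of $\prod_i D_i$ at $0$ is that of $D_j$, which is less than $r$. This contradicts (1). ∎

**Lemma 2.3.** *Over the set of distinct $b_1,\dots,b_k$, the scheme $Y$ is finite étale with fibres $\mathcal S(\mathcal P,\mathbf\Lambda)$. There $u=\pm\prod r_jc_j$, and the Jacobian of $(N_1,\dots,N_k)$ with respect to $X$ is*
$$J_N\doteq\prod_jr_j\prod_{i<j}\operatorname{Res}(D_i,D_j).\tag{2}$$

*Proof.* By Lemma 2.2(b) and (1), $\psi(0)\ne0$. A root of $P_j$ of order $r$ is therefore a root of $\theta\psi$ of order $r-1$, and it is not a root of any other $P_i$. Hence it is a simple root of $P_j/D_j=\prod_aP_{j,a}$. So $\psi/z$ has the required profiles and $r_j\neq0$. Conversely, each element of $\mathcal S(\mathcal P,\mathbf\Lambda)$ satisfies (1). The formula for $u$ restates Definition 1.5.

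We have $\delta P_j=D_jv_j$, where
$$v_j=\sum_aa\,\delta P_{j,a}\prod_{a'\ne a}P_{j,a'}.$$
The map $(\delta P_{j,a})_a\mapsto v_j$ has a Sylvester matrix, with determinant $\doteq r_j$. Up to sign, the map $(v_j,\delta\psi)\mapsto(D_jv_j-\delta\psi)_j$ has the same determinant as $\delta\psi\mapsto(\delta\psi\bmod D_j)_j$. This determinant is $\pm\prod_{i<j}\operatorname{Res}(D_i,D_j)$. We obtain (2), and $J_N\ne0$.

Finally, the $D_j$ are pairwise comaximal, so the last equation in (1) follows from the others. Hence $Y$ is étale over this set. ∎

## 3 Invariance theorem

**Proposition 3.1.** *Let $\mathcal O\supset K$ be a discrete valuation ring with fraction field $F$. Let $b_1,\dots,b_k\in\mathcal O$ be distinct, with $b_1,b_2$ the only pair congruent modulo the maximal ideal. Write $Y_F=\operatorname{Spec}A$. Then $A$ contains an $\mathcal O$-lattice which is self-dual for the form $\operatorname{Tr}_{A/F}(ff'/u)$. It is stable under all automorphisms of $\mathcal O$ which permute the pairs $(b_j,\Lambda_j)$.*

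*Proof.* Suppose first that $\ell_1=1$. Then $k=2$ and $\varphi=b_1+(z-x)^d/z$. We find $A=F[x]/(x^{d-1}-c(b_2-b_1))$ with $c\doteq1$, and $u\doteq x^d$. The trace dual of $\mathcal O[x]$ is $x^{2-d}\mathcal O[x]$, so $x\mathcal O[x]$ is the required lattice. The case $\ell_2=1$ is symmetric. From now on $\ell_1,\ell_2\ge2$.

*Step 1: determinantal equations.* Introduce an unknown polynomial $G$ of degree $g=\ell_1+\ell_2-d$, with leading coefficient $d-1$ and $G(0)$ invertible. Let $X'$ be the product of $X$ with the space of such $G$, taken over $\mathcal O$. Put
$$E_1=\theta P_1/D_1-D_2G,\qquad E_2=\theta P_2/D_2-D_1G.$$
Then $\deg E_j<\ell_j$ and
$$\theta(N_1-N_2)=D_1E_1-D_2E_2.\tag{3}$$
For $j=1,2$, let $U_j$ be the polynomial $C_jD_j'/D_j$, and set
$$\kappa=\frac{G'(0)}{2G(0)},\quad s_j=P_{j,1}(0),\quad h_j=G(0)\,(D_j/C_j)(0),\quad w_j=U_j(0)+\kappa c_j.$$
Using $\theta P_j/D_j=\theta(P_{j,1}C_j)+zP_{j,1}U_j$, we get modulo $z^2$
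$$\begin{aligned}(1-\kappa z)E_1&\equiv-(s_1c_1+h_2c_2)+(s_1w_1-h_2w_2)z,\\(1-\kappa z)E_2&\equiv-(s_2c_2+h_1c_1)+(s_2w_2-h_1w_1)z.\end{aligned}\tag{4}$$
Up to sign, these four coefficients are $2\times2$ minors of the system
$$c_2\xi_1-c_1\xi_2=s_1\xi_1+h_2\xi_2=h_1\xi_1+s_2\xi_2=w_2\xi_1+w_1\xi_2=0.\tag{5}$$
At $\xi=(c_1,c_2)$, the last three forms take the values $-E_1(0)$, $-E_2(0)$ and $\rho:=w_2c_1+w_1c_2$. By (4),
$$c_1\,[z^1]E_1=(\kappa c_1-w_1)E_1(0)-h_2\rho.\tag{6}$$

*Step 2: a proper model.* Let $Z\subset X'\times\mathbf P^1$ be defined by (5) together with
$$N_j=0\ \ (j\ne2),\qquad [z^1](N_1-N_2)=0,\qquad [z^i]E_1=[z^i]E_2=0\ \ (i\ge2).\tag{7}$$
On $Z$ we have $E_1=E_2=0$ by (4), and then $N_2=0$ by (3). Moreover $\theta\psi=D_1D_2G$. By Lemma 2.2(a), each $D_j$ with $j\geq3$ is comaximal with all the other $D_i$. Hence
$$G=(d-1)\prod_{j\ge3}D_j.$$
Conversely, by Lemma 2.2(b) this formula embeds $Y_{\mathcal O}$ in $X'$, and $E_1=E_2=0$ on the image. Thus $Z$ is the subscheme of $Y_{\mathcal O}\times\mathbf P^1$ given by (5). By Lemma 2.1 it is projective over $\mathcal O$.

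On $Y_F$, the functions $c_1,c_2,h_2$ are invertible. By (6), the system (5) then has the unique solution $[c_1:c_2]$. So $Z_F=Y_F$ and $\dim Z\le1$.

The number of equations (5) and (7) is $kd+g+1$, which is the relative dimension of $X'\times\mathbf P^1$. They therefore form a regular sequence at every point of $Z$. Let $L$ be the restriction of $\mathcal O_{\mathbf P^1}(1)$. Four equations are linear in $\xi$ and the others do not involve $\xi$. By adjunction, the relative dualizing sheaf of $Z$ is
$$L^{-2}\otimes L^4=L^2.$$

*Step 3: the lattice.* Grothendieck duality [Har, Chapter III] gives
$$R\Gamma(Z,L)\cong R\operatorname{Hom}_{\mathcal O}(R\Gamma(Z,L),\mathcal O).$$
This does not require $Z$ to be flat. In degree zero, it says that the map $H^0(L)\to\operatorname{Hom}(H^0(L),\mathcal O)$, given by multiplication and the duality trace, is surjective. Its kernel is the torsion module $\operatorname{Ext}^1(H^1(L),\mathcal O)$.

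Consequently, the image $M$ of
$$H^0(Z,L)\to A,\qquad f\mapsto f(c_1,c_2),$$
is a self-dual lattice for the induced pairing. On the étale scheme $Z_F$, the duality trace is obtained by dividing by the Jacobian of the equations and taking the ordinary trace.

Let $J$ be the Jacobian, with respect to $X'$, of the equations (7) and $E_1(0),E_2(0),\rho$. In the chart $\xi_2=1$, elimination of $\xi_1$ shows that the Jacobian of (5) and (7) is $\pm c_2^{-2}J$. Also $f(c_1,c_2)=c_2f(\xi_1,1)$. So $M$ is self-dual for $\operatorname{Tr}(ff'/J)$.

*Step 4: the Jacobian.* We compute at a geometric point of $Z_F$. Let $H$ be the quotient of $E_1$ on division by $D_2$. For fixed $D_1,D_2$, the linear map
$$(E_1,E_2)\mapsto(D_1E_1-D_2E_2,\ H)$$
has determinant $\pm\operatorname{Res}(D_1,D_2)$.

By (3), the differential of $(E_1,E_2)$ takes values in the hyperplane $[z^1](D_1E_1-D_2E_2)=0$. In this equation, $[z^1]E_2$ has coefficient $-D_2(0)$. The hyperplane thus has two coordinate systems:

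- the coefficients of $E_1$ and $E_2$ other than $[z^1]E_2$;
- the remaining coefficients of $D_1E_1-D_2E_2$, together with those of $H$.

The determinant from the first to the second is $\pm\operatorname{Res}(D_1,D_2)/D_2(0)$.

Complete both systems by $N_j$ for $j\ne2$ and by $[z^1](N_1-N_2)$. The first then has Jacobian $\pm Jh_2/c_1$, by (6). The second has Jacobian $\doteq J_N$, by (3), since $\partial H/\partial G=-1$ and the $N_j$ do not involve $G$. As $D_2(0)=c_2h_2/G(0)$, we obtain
$$J_N\doteq\frac{\operatorname{Res}(D_1,D_2)\,G(0)}{c_1c_2}\,J.$$
Combining this with Lemma 2.3 gives
$$\frac Ju\doteq\frac{1}{G(0)\,c_3\cdots c_k}\prod_{\substack{i<j\\(i,j)\ne(1,2)}}\operatorname{Res}(D_i,D_j).$$
By Lemma 2.2 this is a unit on $Y_{\mathcal O}$, so multiplication by it maps $M$ onto $M$. Hence $M$ is self-dual for $\operatorname{Tr}(ff'/u)$.

Finally, an automorphism as in the statement preserves $\{1,2\}$. The system (5) and the evaluation at $(c_1,c_2)$ are symmetric in these two indices, so $M$ is stable. ∎

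*Proof of Theorem 1.1.* By Galois descent, the tuples in $(K^s)^k$ which transform according to the given type form a $K$-vector space of dimension $k$. Regard it as an affine space, with function field $K'$ and generic point $\beta=(\beta_1,\dots,\beta_k)$. The extension $K'/K$ is purely transcendental, and the $\beta_j$ are algebraically independent over $K^s$.

Let $q$ be the form over $K'(t)$ associated with the points $(1-t)b_j+t\beta_j$. Two different pairs of these points never collide for the same $t$, since the ratios $(\beta_i-\beta_j)/(b_i-b_j)$, $i<j$, are distinct.

Complete $K'[t]$ at a maximal ideal, and pass to an unramified finite Galois extension over which all the points are defined. If a pair collides, Proposition 3.1 provides a Galois-stable self-dual lattice; note that $\langle u\rangle\cong\langle1/u\rangle$. If no pair collides, the coordinate ring of $Y$ is such a lattice by Lemma 2.3. The lattice descends. So every second residue of $q$ vanishes.

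Milnor's exact sequence of Witt groups [Mil, Theorem 5.3] reads
$$0\to W(K')\to W(K'(t))\to\bigoplus_{\mathfrak p}W(K'[t]/\mathfrak p)\to0,$$
where the last map consists of the second residues. Hence the class of $q$ is constant. Specializing to $t=0$ and $t=1$ gives
$$S_K(\mathcal P,\mathbf\Lambda)=S_{K'}(\beta,\mathbf\Lambda)\quad\text{in }W(K').$$
The right side does not involve $\mathcal P$, and $W(K)\to W(K')$ is injective. The rank is constant by Lemma 2.3. Witt cancellation completes the proof. ∎

## 4 Contractions

From now on, all functions and branch points are real. A *sign rule* for $(\mu,\mathbf\Lambda)$ assigns to every normalized function with these profiles a sign $\varepsilon(\varphi)=\pm1$, which stays constant while the branch points move without colliding.

Let $b_i=b-t$ and $b_j=b+t$ lie in a disc $\Delta$ with centre $b$ which contains no other branch point. The circles $\varphi^{-1}(\partial\Delta)$ cut the sphere into *$\Delta$-pieces*, which lie over $\Delta$, and *pole pieces*, each of which contains a pole. The adjacency graph of the pieces is a tree.

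Close up each boundary circle of degree $r$ of a pole piece by a disc mapped by $z\mapsto b+z^r$. We call its centre a *node*. Each pole piece becomes a rational function. The one containing $\infty$ is denoted by $\varphi_0$; it is the limit of $\varphi$ as $t\to0$.

**Definition 4.1.** The *contraction* of $\varphi$ consists of the following data, up to isomorphism:

- the tree, and the closed-up pole pieces with their nodes;
- the profiles of each $\Delta$-piece over $b_i$ and over $b_j$;
- the action of conjugation on these data, and the orientation of the real line of $\varphi_0$.

The *coarse contraction* consists of $\varphi_0$ and, for each of its nodes, the orders of the poles and critical points behind that node, sorted by branch point.

A sign rule is *local* if, for all $i,j$ and every contraction, the signed number of functions with this contraction is the same for $t$ and $-t$. It is *weakly local* if this holds for every coarse contraction.

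A local rule is weakly local, and a weakly local rule gives an invariant count. For $|\mu|\le1$, contractions are the enhanced dessins of [IZ, Section 4] and [ER, Section 4]. The proofs given there treat each enhanced dessin separately, so the signs of [IZ] and [ER] are local.

Suppose that $\mu=(e)$. Then there are at most two pole pieces, so all $\Delta$-pieces are discs, except possibly for one annulus around $0$. Let $n'$ and $n''$ be the degrees of its outer and inner circles. By the Riemann–Hurwitz formula, the zeros of $\varphi'$ have total multiplicity
$$n'+n''\ \text{ in the annulus},\qquad e-n''\ \text{ behind its inner circle}.\tag{8}$$

We will often reglue pieces. Two real pieces with oriented real parts can be glued along real circles of equal degree in at most one way, because the right-hand real points must match. The gluing exists exactly when these two points lie over the same end of $\Delta\cap\mathbf R$.

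*Proof of Theorem 1.4(a).* All critical points are real. We use two involutions, written in a real coordinate on the part to be modified.

- *Reflection* replaces $\varphi(z)$ by $\varphi(-z)$ behind a circle of even degree. It keeps $t$ and multiplies $\operatorname{sgn}\varphi^{(R(x))}(x)$ by $(-1)^{R(x)}$.
- *Rotation* replaces $\varphi(z)$ by $2b-\varphi(-z)$ on a $\Delta$-piece whose circles have odd degree. It changes $t$ to $-t$ and multiplies the same sign by $(-1)^{m(x)}$.

Both preserve the contraction. They change the sign of an affected point $x$ exactly when the circles surround $0$.

Let $x,y$ be the critical points over $b_i,b_j$. If they lie in different pieces, the contraction comes from one function for $t$ and one for $-t$, with equal signs.

If they lie in one disc, its degree is $m(x)+m(y)+1$. When this is even, reflection reverses $\varepsilon$. When it is odd, rotation preserves $\varepsilon$.

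If they lie in the annulus, we use (8). For even $n'$, reflection behind the outer circle multiplies $\varepsilon$ by $(-1)^{n'+e}=-1$. For even $n''$, reflection behind the inner circle multiplies it by $(-1)^{e-n''}=-1$. If both are odd, rotation of the annulus multiplies it by $(-1)^{n'+n''}=1$.

In each case, either both signed counts vanish or they are matched by a sign-preserving bijection. ∎

## 5 Nets

Let $\mu=(e)$. We encode the graphs $\varphi^{-1}(\mathbf{RP}^1)$ by words. These graphs are dessins as in [ER, Section 2], or nets in the terminology of [EG].

**Definition 5.1.** Take a word whose letters $x$ have multiplicities $m(x)\geq1$ with sum $n+e$, and insert a bar marking the pole $0$. Give each letter $m(x)$ consecutive *slots*. Number the slots $1,2,\dots$ to the right of the bar and $-1,-2,\dots$ to its left. A *net* is such a word together with an integer $1\le i\le e$ for which the slots $-i$ and $e+1-i$ exist.

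Place the letters on the real line and draw disjoint arcs in the upper half-plane. One arc, the *chord*, joins the slots $-i$ and $e+1-i$. The $e-1$ *inner* slots between them are joined to $0$. The remaining $n-1$ *outer* slots are joined to $\infty$. Add the mirror images and the real line.

Orient the edges so that every face is bounded by a directed cycle and the rightmost real edge points to the right. The real edges between letters, together with the chord, form a tree $T$.

**Lemma 5.2.** *Normalized functions with only real critical points correspond bijectively to nets with real values at the letters which increase along the edges of $T$.*

*Proof.* Each face of $\varphi^{-1}(\mathbf{RP}^1)$ maps homeomorphically to a half-plane, so its boundary passes through a pole exactly once. Hence no arc joins two poles, or two critical points on the same side of $0$. Counting the arcs at the poles leaves exactly one chord.

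Conversely, the values determine a map of each face onto a half-plane. These maps glue to a real branched covering, and the Riemann existence theorem gives a unique normalized function, as in [IZ, Section 2]. ∎

Define polynomials $\mathcal E_r$ by
$$\sum_{r\ge0}\mathcal E_r(\tau)p^r=\frac{\cos p\tau+\sin p\tau}{\cos p}.$$

**Proposition 5.3.** *If $e$, $n$ and all $m_j$ are odd, then $k$ is even and*
$$S=(-1)^{k/2+1}\sum\nu(x,y,I)\,|I|!\,|O|!\int_0^1(1-\tau)\,\mathcal E_{|I|}(\tau)\,\mathcal E_{|O|}(\tau)\,d\tau.$$
*The sum runs over ordered decompositions $\{1,\dots,k\}=\{x\}\sqcup\{y\}\sqcup I\sqcup O$. The number $\nu(x,y,I)$ counts pairs of integers $0\le\iota_x<m_x$, $0\le\iota_y<m_y$ with $\iota_x+\iota_y=e-1-\sum_{j\in I}m_j$.*

*Proof.* We have $k\equiv n+e\equiv0\pmod 2$. By Theorem 1.4(a), we may average over $\mathcal P\in[0,1]^k$. Each net then contributes its sign times the volume of its set of values.

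Let $V_r(\beta)$ be the volume of $\{\beta<\beta_1>\beta_2<\cdots\}\subset[0,1]^r$, with $V_0=1$. The recursion $V_{r+1}(\beta)=\int_\beta^1V_r(1-\sigma)\,d\sigma$ gives the classical formula (cf. [Sta])
$$\sum_rV_r(\beta)p^r=\frac{\cos p\beta+\sin (p(1-\beta))}{\cos p}.$$
The addition formulas for sine and cosine imply
$$\sum_{l=0}^r(-1)^lV_l(\beta)V_{r-l}(\beta')=\begin{cases}\mathcal E_r(1-\beta-\beta'),&r\text{ even},\\ \mathcal E_r(\beta-\beta'),&r\text{ odd}.\end{cases}\tag{9}$$

Fix the ends $x,y$ of the chord, without deciding which is on the left. Fix also their numbers $\iota_x,\iota_y$ of inner slots, the set $I$ of letters between them, and whether $x$ is a maximum or a minimum. These data determine the direction of the chord between $x$ and $y$. The leftmost letter is a maximum and the rightmost is a minimum. So $y$ is an extremum of the opposite kind to $x$ exactly when $|O|$ is even.

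The tree $T$ consists of the chord and four alternating chains. Let $l$ and $l'$ be the lengths of the outer and inner chains at $x$. The parity of $l$ determines the side on which $x$ lies. Therefore each pair $(l,l')$ occurs for exactly $|O|!\,|I|!$ nets.

Both poles have odd order, so there are $k/2$ maxima. The number of letters to the left of the bar is congruent to $l+l'+1$ modulo $2$. Hence $\varepsilon=(-1)^{k/2+1+l+l'}$.

Apply (9) to the outer and to the inner chains. Here $\beta=b_x$ for a minimum and $\beta=1-b_x$ for a maximum, and similarly for $\beta'$. The product of the two sums is $\mathcal E_{|O|}(\tau)\mathcal E_{|I|}(\tau)$ with $\tau=|b_x-b_y|$. Integration over the half of the square allowed by the chord gives the stated integral. The two kinds of extremum at $x$ account for the sum over ordered pairs $(x,y)$. ∎

*Proof of Theorem 1.4(b).* The number $\mathcal E_r(\tau)$ equals $V_r(\tau)$ or $V_r(1-\tau)$. Restricting to chains which lie alternately above and below $1/2$, we find
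$$2^{1-r}\min(\tau,1-\tau)\le\mathcal E_r(\tau)\le1.$$
So each integral in Proposition 5.3 lies between $\frac23\,2^{-k}$ and $1$.

The sum $\sum\nu\,|I|!\,|O|!$ counts, with weight $\nu$, the orderings of $\{1,\dots,k\}$ together with a splitting into consecutive blocks $I,x,y,O$. This is at most $d\,k\cdot k!$. For any ordering, take for $I$ the longest initial segment with at most $k-2$ elements and total multiplicity at most $e-1$. Then $\nu\ge1$, so the sum is at least $k!$. ∎

## 6 Obstructions

### 6.1 Moves

Let $\mu=(e)$ with $e\ge2$. We consider nets in which two letters, the *twins*, have equal values, while all other values are distinct. Any other letter of multiplicity one is written $s$.

Call a net *admissible* if the path in $T$ between the twins passes through a letter of odd multiplicity, entering and leaving it along the real line. This letter is an extremum, so the path is not directed. The allowed values then form a non-empty convex set.

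Suppose that $\varepsilon$ is weakly local. If two values pass each other without collapsing an edge, every $\Delta$-piece is a disc with at most one critical point. There is then exactly one function on each side with the given coarse contraction. Thus $\varepsilon$ depends only on the net.

**Lemma 6.1.** *The following moves between admissible nets have the stated effect on $\varepsilon$.*

(A) *Exchange adjacent letters $x,y$ on the same side of the bar, keeping $i$. Assume that merging them into one letter gives an admissible net. The factor is $(-1)^{m(x)+m(y)}$.*

(B) *Replace $xsy$ by $ysx$, keeping $i$, where $x,y$ are twins of different odd multiplicities. The factor is $-1$.*

(C) *Suppose that both twins have multiplicity one, write them as $x$, and suppose that the chord joins a letter $s$ to a subword $xsx$. Exchange this letter and the subword, keeping the number of inner slots of the subword. The factor is $+1$.*

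(D) *Suppose that the chord joins a letter $s$ to a letter $v$ of odd multiplicity with $n'-1$ outer and $n''-1$ inner slots. Exchange $s$ and $v$, keeping $n''$. The factor is $(-1)^{n'-1}$, provided the letters between them are one of the following:*

1. *none;*
2. *a single letter which is not a twin, with $n''$ odd;*
3. *the twin $x$ of $v$ and one letter $s$, with $m(x)=e-2$ and $m(v)=e$.*

*Proof.* The hypotheses ensure that the edges collapsed below can be shrunk while all other branch points stay apart. In each case we show that exactly two functions, for $t$ and $-t$ together, have the resulting coarse contraction. Their signs must agree if they lie on different sides of $t=0$, and must differ otherwise. Below, the sign of $\alpha$ is prescribed by $\varphi_0$, and coordinates are taken up to positive affine changes.

(A) Collapse the edge between $x$ and $y$. The disc containing it has the model
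$$\alpha\int(z-x)^{m(x)}(z-y)^{m(y)}dz.$$
The two possibilities are $x<y$ and $x>y$. The difference of the critical values is a constant times $(x-y)^{m(x)+m(y)+1}$, which gives the stated factor.

(B) Collapse both edges of $xsy$. The model is $b_x+\alpha(z-x)^{R(x)}(z-y)^{R(y)}$. For both orders of $x$ and $y$, the difference $b_s-b_x$ has the sign of $\alpha$.

(C) Collapse both edges of $xsx$. The model is $b_x+\alpha(z^2-\tau)^2$. The possibilities $\tau>0$ and $\tau<0$ lie on the same side, so they have opposite signs.

For $\tau<0$ the twins are conjugate. The chord now joins two real letters $s$ and passes through the upper twin, which carries the other two arcs of the subword. The values for this graph again form a convex set on which $\varepsilon$ is constant. The same graph arises from the exchanged net, by working at the other end of the chord. So the two nets have equal signs.

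(D) Collapse the chord. A function with this coarse contraction has an annulus with outer degree $n'$. The annulus contains critical points over both colliding values, so it contains $s$. Its Euler characteristic shows that the other value has a single preimage in it, of index greater than $n'$. This point is $v$; in case 3, note that $R(x)=e-1<n'=e$. Hence the annulus has the model
$$b_v+\alpha\,(z-v)^{n'+n''}/z^{n''}.$$
There are two possibilities, $v>0$ and $v<0$. The point $s$ lies on the opposite side of $0$, and $b_s-b_v$ has the sign of $\alpha(-v)^{n'}$.

Since $n'+n''$ is even, both possibilities require the inner pole piece to be a polynomial $b+\gamma\zeta^{n''}+\cdots$ in $\zeta=1/z$ with $\gamma\alpha>0$. In the three cases, this polynomial is
$$b+\gamma\zeta^e,\qquad b+c\int_0^{\lambda\zeta}\tau^{n''-1}(\tau-1)^{e-n''}d\tau,\qquad b+c\lambda\zeta(\lambda\zeta-1)^{e-1}.$$
The remaining critical value determines $c$. The condition $\gamma\alpha>0$ determines the sign of $\lambda$, because $n''$ is odd in cases 2 and 3. So the inner piece is unique, and the two functions are those of the statement. ∎

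### 6.2 Two loops

**Proposition 6.2.** *Let $e\ge2$. Put $n_0=2e+1$ for odd $e$ and $n_0=e+5$ for even $e$. For $\mu=(e)$ and $n=n_0$, some $\mathbf\Lambda$ admits no weakly local sign rule.*

*Proof.* *Odd $e$.* Take twins $x,y$ of multiplicities $e-2$ and $e$, a letter $w$ of multiplicity $e-1$, and four letters $s$. Start from $sss|xsyw$. All nets in the table have $i=1$.

| Moves | Resulting word | Factor |
|---|---|---|
| (D), case 3 | $ssy\mid xssw$ | $+1$ |
| (A) on the left | $yss\mid xssw$ | $+1$ |
| (A) on the right | $yss\mid wssx$ | $-1$ |
| (A) on the left | $ssy\mid wssx$ | $+1$ |
| (D), case 2 | $sss\mid wysx$ | $+1$ |
| (B) | $sss\mid wxsy$ | $-1$ |
| (A) on the right | $sss\mid xsyw$ | $-1$ |

Both moves (D) have $n''=1$ and $n'=e$. In the third and last rows, $w$ passes three letters of odd multiplicity.

In the third row, admissibility is guaranteed by the middle letter of $yss$. In the last row, it is guaranteed by the letter between the twins, whose multiplicity stays odd when it is merged with $w$. In all other rows, it is guaranteed by the letter $s$ next to $x$ on the path to $y$.

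We have returned to the initial net with total factor $-1$, a contradiction.

*Even $e$.* Take twins $x,x$ of multiplicity one and a letter $v$ of multiplicity $e+1$. Put $W=s^{e-2}xssx$, and write nets as $(\text{word};i)$. The moves
$$(ss|vW;1)\xrightarrow{\rm D}(sv|sW;e)\xrightarrow{\rm A}(vs|sW;e)\xrightarrow{\rm D}(ss|vW;2)$$
have factors $-1,+1,+1$. Indeed, the first move (D) is case 1 with $n'=2$, and the second is case 2 with $n'=3$.

For $i=1,2$, move $v$ to the right end, and then exchange the second twin with the preceding $s$. At each step one letter $s$ between the twins is left unmerged, so these are moves (A), with factor $+1$. Therefore the nets $(ss|s^{e-2}xsxsv;i)$, $i=1,2$, have opposite signs.

But they are also joined by
$$(ss|s^{e-2}xsxsv;1)\xrightarrow{\rm C}(sxsx|s^ev;2)\xrightarrow{\rm A}(xssx|s^ev;2)\xrightarrow{\rm A}(xsxs|s^ev;2)\xrightarrow{\rm C}(ss|s^{e-2}xsxsv;2),$$
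where every factor is $+1$. This is a contradiction. ∎

### 6.3 Adding the other poles

*Proof of Theorem 1.3.* The cases $|\mu|\le1$ were settled in Section 4. Let $|\mu|\ge2$. Select a finite pole of order $e=\mu^1$ if $\mu^1\ge2$. Otherwise select two simple finite poles and put $e=2$.

Set $e_0=\min(e,3)$ for (a) and $e_0=e$ for (b). Take the loop of Proposition 6.2 for $e_0$, with its number $n_0$. In both cases $d-e\ge n_0$. For (a), this holds because $n_0=7$ and $d-e\ge d/2$. For (b), it follows from $d\geq3\mu^1+6$.

Consider
$$\Phi(z)=z^{n_0}\prod_{l=1}^{d-e-n_0}(z-y_l)\Big/\prod_p(z-p)^{\mu_p},$$
where the $\mu_p$ are the orders of the unselected finite poles, all points are distinct, and $p<y_l<0$, $p<0$. Rolle's theorem, applied between consecutive zeros and between consecutive poles, accounts for all its remaining critical points. So they are real and have non-zero values.

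Choose a small disc $\mathbb D$ around $0$, and scale all critical values in the loop into $\mathbb D$. For each function $\varphi$ in the loop, remove the component over the complement of $\mathbb D$ which contains $\infty$. Insert the rest into $\Phi$, in place of the component of $\Phi^{-1}(\mathbb D)$ containing $0$.

In two situations we also modify the component over the complement of $\mathbb D$ which contains the pole $0$ of $\varphi$.

- If two simple poles were selected, this component is a double cover of a disc. Move its branch point from $\infty$ to a fixed real point $b_*\notin\mathbb D$.
- If $e>e_0=3$, replace it by the polynomial $\zeta^3\prod_{l=1}^{e-3}(\zeta+l)$ with the component over $\mathbb D$ at $0$ removed. The gluing circle has odd degree, so exactly one orientation fits.

We obtain real functions of degree $d$ and pole type $\mu$, with real branch points and one fixed $\mathbf\Lambda$. It remains to check that each collision in the loop still involves exactly two functions.

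The unselected poles always lie in $\varphi_0$, so they do not enter the proof of Lemma 6.1. The two modifications at $0$ matter only for move (D).

After the first modification, the pole piece containing the new critical point over $b_*$ has degree at least two, so it contains both selected poles. A real Möbius transformation sending $b_*$ to $\infty$ makes it a quadratic polynomial, and the proof applies as before.

The second modification occurs only in (a). There the inner pole piece is part of the contraction, and its orientation is forced by the gluing because $n''=1$. The two choices of the annulus are again the only ones.

All factors in the loop are therefore unchanged, and the contradiction of Proposition 6.2 persists. ∎
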